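\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frX}{\mathfrak{X}}
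\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\upH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\grad}{grad}
\newcommand{\tl}[1]{[\![#1]\!]}
\newcommand{\lr}[1]{(\!(#1)\!)}
\newcommand{\ph}{\varphi}
\newcommand{\bs}{\backslash}
\newcommand{\isom}{\xrightarrow{\sim}}
\newcommand{\lisom}{\xleftarrow{\sim}}

\title[Uniformization and homogeneous affine Springer fibers]{Uniformization of the Dolbeault and de Rham spaces of a homogeneous affine Springer fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov, Boixeda Alvarez, McBreen and Yun attach a Dolbeault space and a de Rham space to a homogeneous affine Springer fiber $\Fl_\psi$. We give short proofs of their main theorems: the Dolbeault space is smooth and symplectic, its Hitchin map is an integrable system with central fiber homeomorphic to $\Fl_\psi$, this map is proper in the elliptic case, and both spaces have the cohomology of $\Fl_\psi$.
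\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Slodowy slice as a model}
A Springer fiber $\mathcal B_e$ is a Lagrangian in the resolved Slodowy slice $\widetilde{\mathcal S}_e$. The basic properties of $\widetilde{\mathcal S}_e$ have short explanations. It is smooth and symplectic because it is the Hamiltonian reduction of a cotangent bundle by a free action. It has the cohomology of $\mathcal B_e$ because it maps properly to a cone, with $\mathcal B_e$ as the fiber over the vertex.

In \cite{BBMY}, Bezrukavnikov, Boixeda Alvarez, McBreen and Yun replace $\mathcal B_e$ by the affine Springer fiber $\Fl_\psi$ of a homogeneous element $\psi$. They replace $\widetilde{\mathcal S}_e$ by a moduli space $\cM_\psi$ of irregular Higgs bundles on $\PP^1$. The evident map to a cone is now the Hitchin map, which need not be proper, and their proofs are much longer than the classical ones. We show that the classical explanations still work once $\cM_\psi$ is suitably presented.

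\subsection{Summary of main results}
We reprove the following results in their original generality, which includes non-elliptic $\psi$ and positive characteristic. They are Theorems 2.8.1 and 2.8.4 and Corollary 3.2.3 of \cite{BBMY}.
\begin{enumerate}
\item The space $\cM_\psi$ is smooth and symplectic. Its Hitchin map is a completely integrable system, has central fiber universally homeomorphic to $\Fl_\psi$, and is proper for elliptic $\psi$ (Theorem \ref{th:geom}).
\item Let $\cM_{\Hod,\psi}$ be the deformation of $\cM_\psi$ to the de Rham space $\cM_{\dR,\psi}$. Restriction gives isomorphisms (Theorems \ref{th:coho} and \ref{th:dR})
\[
\upH^*(\Fl_\psi)\lisom\upH^*(\cM_\psi)\lisom\upH^*(\cM_{\Hod,\psi})\isom\upH^*(\cM_{\dR,\psi}).
\]
\end{enumerate}

For (1), we trivialize the bundle away from $\infty$ and diagonalize the Higgs field at $\infty$. What remains of the level group consists of loops in a torus. The absence of automorphisms, the description of the central fiber, and separatedness then reduce to elementary facts about power series with constant term $1$.

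For (2), we trivialize the bundle away from $0$. This gives a diagram
\[
\cM_\psi\xleftarrow{\ q\ }\cN\xrightarrow{\ \pi\ }V,
\]
where $q$ is a torsor under a contractible group and $\pi$ is an ind-proper map to a cone, with fiber $\Fl_\psi$ over the vertex. So the argument for $\widetilde{\mathcal S}_e$ applies to $\cN$. To reach the de Rham space we observe that the $\lambda$-connections on any one bundle form a constant family over the $\lambda$-line.

\subsection{Relation to earlier results}
The only other proof we know of these theorems is the one in \cite{BBMY}. It gives three constructions of $\cM_\psi$, and it relies on the following results, none of which is used here:
\begin{itemize}
\item Ng\^o's bound on automorphisms and his product formula \cite{Ngo}, together with the component groups of parahoric Picard stacks;
\item the dimension formula for affine Springer fibers;
\item properness of the parahoric Hitchin fibration over the elliptic locus;
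\item Drinfeld's attractors, Braden's hyperbolic localization, and the smoothness results of Goresky--Kottwitz--MacPherson.
\end{itemize}
Apart from standard facts on reductive groups, $\Bun_G$ and $\ell$-adic cohomology, our inputs are the Drinfeld--Simpson theorem, the Birkhoff decomposition, Chow's lemma, Zariski's connectedness theorem and Springer's contraction lemma.

Several ideas are borrowed. The space $\cN$ occurs in \cite[\S2.15]{BBMY}, where it serves to produce limits of $\Gm$-orbits. What we add is that it computes the cohomology. Contractibility is used in a similar way for $\Bun_G$ in \cite{Te,GL}. The successive approximation in Lemma \ref{l:normal} is classical and also appears in \cite{BBMY}. Dividing by a loop torus at $\infty$ is the abelianization of Drinfeld--Sokolov and Ben-Zvi--Frenkel \cite{BF}, and the freeness of that action goes back to Segal--Wilson \cite{SW}. Reduction by a unipotent jet group is used by Boalch \cite{Bo}, and for slope one it describes $\cM_\psi$ in \cite{BBMY2}. Proving isotropy by a Borel reduction follows Faltings \cite{Fa} and Ginzburg \cite{Gi}. Herrero and Zhang \cite[Appendix B]{HZ} prove a criterion like Lemma \ref{l:proper} for schemes. The bundle-by-bundle comparison in \S\ref{ss:dR} is modeled on a point count of Crawley-Boevey and Van den Bergh \cite{CV}.

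\section{The Dolbeault moduli space}

Let $k$ be an algebraically closed field. Let $G$ be a connected reductive $k$-group with simple adjoint group, such that the order of the Weyl group is invertible in $k$. Fix a maximal torus and a Borel subgroup $T_0\subset B$. Write $\frn\subset\frb\subset\frg$ for the usual Lie algebras, $\Phi$ for the roots and $r$ for the rank. Fix an invariant nondegenerate symmetric form $(\,,)$ on $\frg$. Fix homogeneous generators $f_1,\dots,f_r$ of $k[\frg]^G$, of degrees $d_i$, so that $\sum(d_i-1)=|\Phi|/2$. Loop groups and their Lie algebras are regarded as functors on $k$-algebras $R$.

\subsection{Homogeneous elements}
Let $t$ be the coordinate on $\PP^1$ and put $\tau=t^{-1}$. Let $d,m$ be coprime positive integers, with $m$ a regular number for the Weyl group. In particular $m$ is invertible in $k$. Let $\xi$ be the adjoint cocharacter for which $\xi/m$ is the point of the fundamental alcove conjugate to $\rho^\vee/m$. Thus $0\le\alpha(\xi)\le m$ for positive roots $\alpha$.

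For $X\in\frg$ of $T_0$-weight $\alpha$, give $t^nX$ the degree $\alpha(\xi)+mn$. This defines a grading $\frg[t^{\pm1}]=\bigoplus\frg_i$. Let $\frg_{\le i}\subset\frg\lr{\tau}$ be the completed sum of the pieces of degree at most $i$. As in \cite[\S2.2]{BBMY}, where our index $i$ is written $i/m$, a homogeneous element of slope $d/m$ is taken to be a regular semisimple $\psi\in\frg_d$. Its centralizer has graded pieces $\frc_i\subset\frg_i$.

Let $\bI_0\subset G\tl{t}$ and $\bI_\infty\subset G\tl{\tau}$ be the Iwahori subgroups given by $B$ and by its opposite. Then $\Lie\bI_\infty\subset\frg_{\le0}$, and $\bI_\infty$ preserves each $\frg_{\le i}$. Put $\Fl=G\lr{t}/\bI_0$ and
\[
\Fl_\psi=\{h\bI_0\in\Fl\mid\Ad(h^{-1})\psi\in\Lie\bI_0^+\},
\]
where $\bI_0^+$ is the pro-unipotent radical. Using $\Lie\bI_0$ instead gives the same reduced ind-scheme, because the $f_i(\psi)$ vanish at $t=0$.

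\subsection{The $m$-fold cover}
Let $u^m=t$ and $v=u^{-1}$. Applying $\Ad\xi(u)$ identifies $G[t^{\pm1}]$ and $G\lr{\tau}$ with the $\mu_m$-fixed points in $G[u^{\pm1}]$ and $G\lr{v}$. Here $\zeta\in\mu_m$ acts by $g(u)\mapsto\Ad(\xi(\zeta))^{-1}g(\zeta u)$. We use this identification whenever $u$ or $v$ appears. It places $\frg_i$ inside $u^i\frg$ and turns $\psi$ into $u^d\bar\psi$, with $\bar\psi\in\frg$ regular semisimple.

Let $T$ be the maximal torus centralizing $\bar\psi$, with Lie algebra $\frt$ and Weyl group $W$. The orbit $G/T$ of $\bar\psi$ is closed in $\frg$, and $\frt\to\frt/W$ is \'etale at $\bar\psi$. For a fixed primitive $\zeta\in\mu_m$, the automorphism $\Ad\xi(\zeta)$ multiplies $\bar\psi$ by $\zeta^d$ and acts on $T$ by an element $w\in W$. We call $\psi$ \emph{elliptic} if $\frt^w=0$. We have
\begin{equation}\label{dims}
\frc_0\cong\frt^w,\qquad\dim\frg_i/\frc_i=|\Phi|/m\quad\text{for all }i.
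\end{equation}
Indeed, $\ad\psi$ and multiplication by $t$ show that $\dim\frg_i/\frc_i$ has the coprime periods $d$ and $m$, and $m$ consecutive values add up to $\dim\frg/\frt$.

For $j\ge1$, let $\bP(j)$ be the group of $\mu_m$-fixed elements of $G\tl{v}$ that are $1$ modulo $v^j$. These are the Moy--Prasad subgroups at $\infty$, and they lie in $\bI_\infty$. Put
\[
T^+=\ker(T\tl{v}\to T),\qquad\bC^+=(T^+)^{\mu_m},\qquad\bK=\bP(d)\,\bC^+.
\]
Since $m$ is invertible, $\bP(j)/\bP(j+1)=\frg_{-j}$, and $\bC^+\cap\bP(j)$ maps onto $\frc_{-j}$.

\subsection{Construction of $\cM_\psi$}
Let $\Bun(\bK,\bI_0)$ be the stack of $G$-bundles on $\PP^1$ with level $\bK$ at $\infty$ and level $\bI_0$ at $0$. A point of $\cM_\psi$ is such a bundle with a Higgs field $\ph\,\dd t/t$ over $\PP^1\setminus\{0,\infty\}$. In frames adapted to the level structures, we require
\[
\ph\in\Lie\bI_0^+\ \text{ at }0,\qquad\ph\in\psi+\frg_{\le0}\ \text{ at }\infty.
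\]
(Writing $\dd\tau/\tau$ at $\infty$, as \cite{BBMY} does, only changes a sign.)

The Hitchin base $\cA_\psi$ is the affine space of tuples $(a_1,\dots,a_r)$ of polynomials
\[
a_i=f_i(\psi)+\sum_{1\le j\le d(d_i-1)/m}a_{ij}t^j.
\]
Its origin is $a_\psi=(f_i(\psi))_i$. The field $\ph$ is nilpotent at $0$, and $u^{-d}\ph\equiv\bar\psi$ modulo $v^d$ at $\infty$. So $\ph\mapsto(f_i(\ph))_i$ defines the Hitchin map $f:\cM_\psi\to\cA_\psi$. Modifying the trivial Higgs bundle $\psi\,\dd t/t$ at $0$ defines a map $\iota:\Fl_\psi\to f^{-1}(a_\psi)$.

For $s\in\Gm$, let $\sigma_s$ be the automorphism of the loop groups given by $t\mapsto s^{-m}t$ followed by $\Ad\xi(s^{-1})$. It is the substitution $v\mapsto sv$, and it preserves $\bK$ and $\bI_0$. The torus $\Gm$, called $\Gm(\nu)$ in \cite{BBMY}, acts by $\sigma_s$ on bundles and by $s^d\sigma_s$ on Higgs fields. The latter action has weight $d-i$ on $\frg_i$. The map $f$ is equivariant when $a_{ij}$ is given the positive weight $dd_i-mj$.

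\subsection{Main results on $\cM_\psi$}

\begin{theorem}\label{th:geom}
Let $\psi$ be homogeneous of slope $d/m$.
\begin{enumerate}
\item $\cM_\psi$ is a smooth algebraic space of dimension $\frac dm|\Phi|-r+\dim\frt^w$.
\item It has a canonical symplectic form $\omega$, of weight $d$.
\item The equivariant map $f$ is a completely integrable system: it is flat and surjective, the $a_{ij}$ Poisson commute, and every fiber is Lagrangian.
\item The map $\iota:\Fl_\psi\to f^{-1}(a_\psi)$ is a universal homeomorphism.
\item If $\psi$ is elliptic, then $f$ is proper.
\end{enumerate}
\end{theorem}

We take cohomology with $\Ql$-coefficients, $\ell$ invertible in $k$. It is defined as an inverse limit, over finite type opens for $\cM_\psi$ and over finite type closed subschemes for $\Fl_\psi$.

\begin{theorem}\label{th:coho}
The map $\iota^*:\upH^*(\cM_\psi)\to\upH^*(\Fl_\psi)$ is an isomorphism.
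\end{theorem}

\subsection{Two uniformizations}
Put $\bI^\pol=G[t]\cap\bI_0$ and $\bK^\pol=G[\tau]\cap\bK$. Put $\fri=\frb+t\frg[t]$ and $\fri^+=\frn+t\frg[t]$.

\begin{lemma}\label{l:unif}
As \'etale stacks, $\Bun(\bK,\bI_0)=\bK\bs G\lr{\tau}/\bI^\pol=\bK^\pol\bs\Fl$.
\end{lemma}
\begin{proof}
By \cite[Theorem 1]{DS}, a $G$-bundle on $\PP^1_R$ reduces to $B$ \'etale locally on $R$. On an affine line a $B$-bundle reduces to $T_0$, and a line bundle on $\PP^1_R$ is some $\cO(n)$ locally on $R$. So the bundle is, \'etale locally on $R$, trivial away from $\infty$ and trivial away from $0$. The former gives the first equality.

For the second we also need $G(R\tl{\tau})=G(R[\tau])\,\bK(R)$. The group $\bK$ contains a deep congruence subgroup, and it contains the first congruence subgroup of the connected center. So it suffices to generate each congruence quotient $\tau^j\frg\otimes R$ by polynomial loops and central loops. This is possible because $\frg$ is spanned by the center and by conjugates of root vectors, and root subgroups supply polynomial loops.
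\end{proof}

We also use the Birkhoff decomposition (see \cite[\S1]{HNY}). Over an algebraically closed field, every $g\in G\lr{\tau}$ can be written
\begin{equation}\label{birk}
g=p\,t^\kappa\dot y\,b,\qquad p\in\bI_\infty,\ b\in\bI^\pol,
\end{equation}
with $\kappa$ a cocharacter of $T_0$ and $\dot y\in N_G(T_0)(k)$.

\begin{lemma}\label{l:normal}
The following hold over any $k$-algebra.
\begin{enumerate}
\item The stabilizer in $\bP(1)$ of $\psi$ modulo $\frg_{\le0}$ is $\bK$.
\item Every element of $\psi+\frg_{\le0}$ is $\bP(d)$-conjugate into $\psi+\frc_{\le0}$.
\item An element of $\psi+\frc_{\le0}$ is determined by its invariants $f_i$, and its centralizer in $\bP(1)$ is $\bC^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\in\bP(j)$ have class $X\in\frg_{-j}$, and let $\phi\in\psi+\frg_{<d}$. Then $\Ad(p)\phi\equiv\phi+[X,\psi]$ modulo $\frg_{<d-j}$. On $\frg_{-j}$, the map $\ad\psi$ has kernel $\frc_{-j}$ and image complementary to $\frc_{d-j}$. Induction on $j<d$ gives (1), and successive approximation over $j\ge d$ gives (2). In (3), $u^{-d}\phi$ is an element of $\frt\tl{v}$ reducing to $\bar\psi$. Its centralizer is therefore $T$, and it is determined by its invariants because $\frt\to\frt/W$ is \'etale at $\bar\psi$.
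\end{proof}

\subsubsection{Trivializing away from $\infty$}\label{sss:diag}
By the two lemmas, an $R$-point of $\cM_\psi$ is represented \'etale locally by a pair
\[
(g,\ph)\in G(R\lr{\tau})\times\fri^+(R),\qquad\Ad(g)\ph\in\psi+\frg_{\le0}.
\]
We can even arrange that $\Ad(g)\ph\in\psi+\frc_{\le0}$, and then we call the pair \emph{diagonal}. An isomorphism from a diagonal pair $(g_1,\ph_1)$ to a diagonal pair $(g_2,\ph_2)$ is an element $(c,b)\in\bC^+\times\bI^\pol$ with $g_2=cg_1b$ and $\ph_2=\Ad(b^{-1})\ph_1$.

\subsubsection{Trivializing away from $0$}\label{sss:N}
Put $V=\psi+\bigoplus_{i\le0}\frg_i$, an affine space of Laurent polynomials. The pullback of $\cM_\psi$ along $\Fl\to\Bun(\bK,\bI_0)$ is
\[
\cN=\{(\phi,h\bI_0)\in V\times\Fl\mid\Ad(h^{-1})\phi\in\Lie\bI_0^+\}.
\]
By Lemma \ref{l:unif}, the projection $q:\cN\to\cM_\psi$ is a $\bK^\pol$-torsor. The other projection $\pi:\cN\to V$ has fiber $\Fl_\psi$ over $\psi$, and $q$ restricts to $\iota$ on this fiber.

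Exhaust $V$ by $V_n=\psi+\bigoplus_{-n\le i\le0}\frg_i$, and $\Fl$ by $\Gm$-stable projective subschemes $\Fl_n$. Put $\cN_n=\cN\cap(V_n\times\Fl_n)$. Then $\pi_n:\cN_n\to V_n$ is proper and equivariant, and $V_n$ is a vector space with origin $\psi$ and positive weights. In particular, every geometric point $x$ of $\cM_\psi$ has a limit $\lim_{s\to0}s\cdot x$ in $\iota(\Fl_\psi)$.

\subsection{Proof of Theorem \ref{th:geom}(1) and (2)}

\subsubsection{Automorphisms}\label{sss:aut}
An automorphism of a diagonal pair over $k$ is given by some $c\in\bC^+(k)$ with $g^{-1}cg\in G(k[t])$. In a faithful representation, the characteristic polynomial of $c$ has coefficients in $k[t]\cap k\tl{v}=k$. Setting $v=0$ shows that $c$ is unipotent. It is also semisimple, so $c=1$. In the same way, an infinitesimal automorphism is both nilpotent and semisimple, hence zero. So all automorphism group schemes are trivial.

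\subsubsection{Hamiltonian reduction}\label{sss:red}
Fix a quasi-compact open $\cU\subset\Bun(\bP(1),\bI_0)$. For large $n>d$, its preimage $Y$ in $\Bun(\bP(n),\bI_0)$ is a smooth quasi-projective scheme. We have $\cU=[Y/H]$ with $H=\bP(1)/\bP(n)$.

For $X,X'\in\frg\lr{\tau}$, let $\langle X,X'\rangle$ be the constant term of $(X,X')$. Then $\fri^\perp=\fri^+$ and $\frg_{\le-n}^\perp=\frg_{<n}$. By Serre duality, points of $T^*Y$ are represented by pairs $(g,\ph)$ with $\ph\in\fri^+$ and $\Ad(g)\ph\in\frg_{<n}$. The Liouville form is $\langle\ph,g^{-1}\dd g\rangle$, and the moment map for $H$ is
\[
\mu:T^*Y\to\frh^*=\frg_{<n}/\frg_{\le0},\qquad(g,\ph)\mapsto\Ad(g)\ph.
\]
By Lemma \ref{l:normal}(1), the scheme-theoretic stabilizer of $\psi\in\frh^*$ is the smooth group $H_\psi=\bK/\bP(n)$. Therefore
\[
\cM_\psi|_\cU=[\mu^{-1}(\psi)/H_\psi].
\]

The action is free by \S\ref{sss:aut}, so the Marsden--Weinstein argument applies in any characteristic. Namely, at $z\in\mu^{-1}(\psi)$ the map $\frh\to T_z(T^*Y)$ is injective, so its transpose $\dd\mu$ is surjective. The symplectic form on $\ker\dd\mu=(\frh z)^\perp$ has radical $\frh z\cap\ker\dd\mu=\frh_\psi z$. Hence $\cM_\psi|_\cU$ is a smooth algebraic space, and the form descends to a symplectic form $\omega$ on it.

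Write a tangent vector at $(g,\ph)$ as $(X,\dot\ph)$, where $X=g^{-1}\dot g$. Differentiating the Liouville form gives
\begin{equation}\label{omega}
\omega\big((X,\dot\ph),(X',\dot\ph')\big)=\langle\dot\ph,X'\rangle-\langle\dot\ph',X\rangle-\langle\ph,[X,X']\rangle.
\end{equation}
This does not involve $\cU$ or $n$, so $\omega$ is globally defined. It has weight $d$ because $\sigma_s$ preserves $\langle\,,\rangle$.

\subsubsection{Dimension}
The reduction has dimension $2\dim\cU+\dim H/H_\psi$. By Riemann--Roch, $\Bun(\bP(1),\bI_0)$ is equidimensional. At $g=1$ we have $\frg_{<0}\cap\fri=0$, so its dimension is
\[
\dim\frg\lr{\tau}/(\frg_{<0}+\fri)=(\dim\frg_0-r)/2.
\]
By \eqref{dims}, $\dim\frg_0=|\Phi|/m+\dim\frt^w$ and $\dim H/H_\psi=(d-1)|\Phi|/m$. Adding gives the stated dimension.\qed

\subsection{Proof of Theorem \ref{th:geom}(4)}\label{ss:central}

\begin{lemma}\label{l:factor}
Let $R$ be a normal noetherian domain over $k$. Let $g\in G(R\lr{\tau})$ satisfy $\Ad(g^{-1})\psi\in\frg(R[t^{\pm1}])$. Then, Zariski locally on $R$, there is a unique factorization $g=ch$ with $c\in\bC^+(R)$ and $h\in G(R[t^{\pm1}])$.
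\end{lemma}
\begin{proof}
Work on the cover. The element $\Ad(g^{-1})\bar\psi$ is an $R[u^{\pm1}]$-point of the closed orbit $G/T$. The obstruction to lifting it to $G$ is a $T$-torsor. This is trivial locally on $R$, since normality gives $\Pic R[u^{\pm1}]=\Pic R$. Hence $g\in T(R\lr{v})\,G(R[u^{\pm1}])$. For a domain $R$ we have
\[
R\lr{v}^\times=(1+vR\tl{v})\times R[u^{\pm1}]^\times.
\]
So $g=ch$ for unique $c\in T^+(R)$ and $h\in G(R[u^{\pm1}])$. By uniqueness, both factors are fixed by $\mu_m$.
\end{proof}

By Lemma \ref{l:normal}(3), a diagonal pair lies in the central fiber exactly when $\Ad(g)\ph=\psi$. A geometric point of $\Fl_\psi$ has a representative $h\in G[t^{\pm1}]$, and $\iota$ sends it to $(h,\Ad(h^{-1})\psi)$. The uniqueness in Lemma \ref{l:factor} thus shows that $\iota$ is injective on geometric points.

Let $S\to f^{-1}(a_\psi)$ be \'etale with $S$ affine, and let $S'$ be the normalization of $S_{\mathrm{red}}$. By Lemma \ref{l:factor}, the map $S'\to f^{-1}(a_\psi)$ lifts to $\Fl_\psi$ \'etale locally. The lifts agree on geometric points and $S'$ is reduced, so they glue. We obtain
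\[
S'\longrightarrow S\times_{\cM_\psi}\Fl_\psi\longrightarrow S.
\]
The composite is finite and surjective, and the second map is injective on geometric points. So the first map is surjective. After any base change, the second map is therefore a closed continuous bijection.\qed

\subsection{Proof of Theorem \ref{th:geom}(3)}

\subsubsection{The base has half the dimension}
The gradients $\grad f_i(\bar\psi)$ form a basis of $\frt$. They are eigenvectors of $w$ with eigenvalues $\zeta^{d(d_i-1)}$. Since $w$ is orthogonal, this multiset is stable under inversion. So the fractional parts of the numbers $d(d_i-1)/m$ add up to $(r-\dim\frt^w)/2$, and
\[
\dim\cA_\psi=\sum_i\Big\lfloor\frac{d(d_i-1)}m\Big\rfloor=\frac{d|\Phi|}{2m}-\frac{r-\dim\frt^w}2=\frac12\dim\cM_\psi.
\]

\subsubsection{Poisson brackets}
At $(g,\ph)$, put $X_{ij}=t^{-j}\grad f_i(\ph)$. It commutes with $\ph$, so $(X_{ij},0)$ is a tangent vector to $\cM_\psi$. By \eqref{omega},
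\[
\omega\big((X,\dot\ph),(X_{ij},0)\big)=\langle\dot\ph,X_{ij}\rangle=\dd a_{ij}(X,\dot\ph).
\]
So $(X_{ij},0)$ is the Hamiltonian vector of $a_{ij}$. It does not move $\ph$, hence the coordinates of $f$ Poisson commute.

\begin{lemma}\label{l:iso}
The form $\omega$ vanishes on the smooth locus of each reduced fiber of $f$.
\end{lemma}
\begin{proof}
Let $a\in\cA_\psi(k)$. Let $F$ be a separable closure of the function field of a component of the reduced fiber over $a$. Represent the resulting $F$-point by a diagonal pair $(g,\ph)$. By Lemma \ref{l:normal}(3), $\Ad(g)\ph$ equals its value at any $k$-point of the fiber. So for a $k$-derivation $D$ of $F$, the element $X=g^{-1}Dg$ satisfies $D\ph=[\ph,X]$.

Given a second derivation $D'$, formula \eqref{omega} shows that $\omega(D,D')$ is the constant term of
\[
\Omega=(\ph,[X,X']).
\]
We show that $\Omega\in tF[t]$. Note that $\Omega$ may be computed from any solutions of $D\ph=[\ph,X]$ and $D'\ph=[\ph,X']$, over any extension of $F(t)$. In particular $\Omega\in F(t)$.

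Choose a smooth connected $k$-curve $\Sigma$, finite over the $t$-line, on which $a$ lifts to $\tilde a:\Sigma\to\Lie T_0$. Let $O$ be the local ring of a closed point of $\Sigma_F$. The derivations act on $O$ through $F$. Since $\ph$ is generically regular semisimple, $\tilde a$ singles out a Borel subalgebra containing $\ph$ over the fraction field of $O$. It extends over $O$ because $G/B$ is proper. Thus
\[
\ph=\Ad(h)\beta,\qquad h\in G(O),\quad\beta\in\tilde a+\frn(O).
\]
Put $\eta=h^{-1}Dh$. As $D\tilde a=0$, we can write $D\beta=[\beta,x]$ with $x\in\frn$ over the fraction field. Then we may take $X=\Ad(h)(x-\eta)$, and likewise for $D'$. Using $\frb\perp\frn$, we get
\[
\Omega=(\beta,[\eta,\eta'])-(D\beta,\eta')+(D'\beta,\eta).
\]
The right side lies in $O$. This holds at every closed point, so $\Omega\in F[t]$.

Now take a point of $\Sigma(k)$ above $t=0$, and denote values there by $h(0)$, $\beta(0)$ and so on. After multiplying $h$ on the right by an element of $B(F)$, the Bruhat decomposition gives $h(0)\in B(F)\dot y$ with $\dot y\in G(k)$. Then $\eta(0)$ and $\eta'(0)$ lie in $\Ad(\dot y^{-1})\frb$. Since $\ph(0)\in\frn$, the element $\beta(0)$ and its derivatives lie in the orthogonal complement $\Ad(\dot y^{-1})\frn$. Hence $\Omega(0)=0$.
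\end{proof}

Every component of a fiber has dimension at least $\dim\cM_\psi-\dim\cA_\psi=\frac12\dim\cM_\psi$. By Lemma \ref{l:iso} it is Lagrangian. A map between smooth spaces with fibers of the expected dimension is flat. So the image of $f$ is open and $\Gm$-stable. It contains $a_\psi$, hence it is all of $\cA_\psi$.\qed

\subsection{Proof of Theorem \ref{th:geom}(5)}
We deduce properness from (4), by means of the following criterion.

\begin{lemma}\label{l:proper}
Let $\frX$ be a connected normal separated algebraic space of finite type with a $\Gm$-action. Let $\frX\to A$ be an equivariant map to a vector space with positive weights. If the fiber $\frX_0$ is nonempty and proper, then the map is proper.
\end{lemma}
\begin{proof}
Chow's lemma \cite[IV.3.1]{Kn} gives a proper birational map $\frX'\to\frX$, where $\frX'$ is open in a normal variety $\overline\frX$ projective over $A$. The ring $E=\cO(\overline\frX)$ is finite over $k[A]$, and it is the integral closure of $k[A]$ in the function field of $\frX$. By normality it is a $\Gm$-stable, hence graded, subring of $\cO(\frX)$. A graded domain finite over $k[A]$ vanishes in negative degrees and equals $k$ in degree $0$. So $\Spec E$ has only one point above $0$, and $\overline\frX_0$ is connected by Zariski's connectedness theorem.

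Now $\frX'_0$ is nonempty, proper and open in $\overline\frX_0$, so $\frX'_0=\overline\frX_0$. The image of $\overline\frX\setminus\frX'$ in $A$ is then closed and misses $0$. Over its complement $\frX'$ is proper, and hence so is $\frX$. The $\Gm$-translates of this complement cover $A$.
\end{proof}

\subsubsection{Separatedness}
This step does not need ellipticity. Let $R$ be a strictly henselian discrete valuation ring over $k$, with uniformizer $\varpi$ and fraction field $F$. Suppose two diagonal pairs over $R$ are isomorphic over $F$, say $g_2=cg_1b$. Since $b$ is polynomial in $t$, the element $c$ is defined over $R\lr{v}[1/\varpi]$.

For a character $\chi$ of $T$, we can therefore write $\chi(c)=\varpi^{-i}x$ and $\chi(c)^{-1}=\varpi^{-j}y$, with $x,y\in R\tl{v}$ nonzero modulo $\varpi$. Both $\chi(c)^{\pm1}$ have constant term $1$, so $i,j\ge0$. But $xy=\varpi^{i+j}$ is nonzero modulo $\varpi$, so $i=j=0$. Thus $c$ is defined over $R$, and then so is $b$. By the valuative criterion, $\cM_\psi$ is separated.

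\subsubsection{Finite type}
From now on let $\psi$ be elliptic, so that $G$ is semisimple. Take a diagonal pair over $k$ and write $g$ as in \eqref{birk}. Then
\[
\phi=\Ad(p^{-1}g)\ph\in\frg_{\le d}\cap\Ad(t^\kappa)\frg[t].
\]
So the component of $\phi$ along a root $\alpha$ vanishes whenever $\alpha(\kappa)>d+1$. Choose simple roots for which $\kappa$ is dominant. If one of them exceeded $d+1$ on $\kappa$, then $\phi$ would lie in the Lie algebra of a proper parabolic subgroup $Q$. The centralizer of $\phi$ would be a maximal torus of $Q$, and would have a nontrivial character over $k\lr{\tau}$. But this centralizer is conjugate to that of $\psi$, which has no such character since $\frt^w=0$. Hence only finitely many $\kappa$ occur. So $\cM_\psi$ lies over a quasi-compact $\cU$, and it is of finite type.

\subsubsection{Conclusion}
The central fiber is now of finite type. By \S\ref{ss:central} its normalization lifts to $\Fl_\psi$, so the central fiber is the image of a projective scheme $\Fl_\psi\cap\Fl_n$. Being separated, it is proper. It meets every connected component of $\cM_\psi$ by \S\ref{sss:N}. Now apply Lemma \ref{l:proper} to each component.\qed

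\subsection{Comparison of cohomology}\label{ss:coho}
For a functor or stack $\frX$, let $\RG(\frX)$ be the homotopy limit of $\RG(S,\Ql)$ over the affine schemes $S$ of finite type mapping to $\frX$; compare \cite[\S2.3]{GL}. This construction takes colimits to limits, satisfies \'etale descent, and is $\AA^1$-invariant. For $\cM_\psi$ and $\Fl_\psi$ it recovers the inverse limits defined above, since inverse systems of finite-dimensional vector spaces have no $\varprojlim^1$.

\begin{proof}[Proof of Theorem \ref{th:coho}]
We show that both maps in $\Fl_\psi\hookrightarrow\cN\xrightarrow{q}\cM_\psi$ induce isomorphisms.

Elements of $\bK^\pol$ are polynomials in $v$ with value $1$ at $v=0$. The substitution $v\mapsto sv$, for $s\in\AA^1$, is thus a homotopy from the constant map to the identity of $\bK^\pol$. So $\RG(S)\isom\RG(S\times\bK^\pol)$ for every $S$. Since $q$ is an \'etale locally trivial $\bK^\pol$-torsor, descent gives $\RG(\cM_\psi)\isom\RG(\cN)$.

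Springer's contraction lemma \cite{Sp} says that, on a vector space with positive weights, the cohomology of a $\Gm$-equivariant constructible complex maps isomorphically to its stalk at the origin. Apply it to $\mathrm R\pi_{n*}\Ql$ on $V_n$. Proper base change gives $\RG(\cN_n)\isom\RG(\Fl_\psi\cap\Fl_n)$. The limit over $n$ is $\RG(\cN)\isom\RG(\Fl_\psi)$.
\end{proof}

\section{The de Rham moduli space}

\subsection{Moduli of $\lambda$-connections}
The stack $\cM_{\Hod,\psi}$ is defined like $\cM_\psi$, with the Higgs field replaced by a scalar $\lambda\in\AA^1$ and a $\lambda$-connection $\nabla=\lambda\dd+\ph\,\dd t/t$. The conditions on $\ph$ at $0$ and $\infty$ are unchanged. The condition at $\infty$ makes sense because
\begin{equation}\label{gauge}
(t\partial_tp)\,p^{-1}\in\tau\frg\tl{\tau}\subset\frg_{\le0}\qquad\text{for }p\in G\tl{\tau}.
\end{equation}
The fiber over $\lambda=0$ is $\cM_\psi$, and the fiber over $\lambda=1$ is $\cM_{\dR,\psi}$. The $\Gm$-action extends, with $\lambda$ of weight $d$.

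The construction of \S\ref{sss:N} gives a $\bK^\pol$-torsor over $\cM_{\Hod,\psi}$, namely
\[
\cN_\Hod=\{(\lambda,\phi,h\bI_0)\in\AA^1\times V\times\Fl\mid\Ad(h^{-1})\phi+\lambda h^{-1}t\partial_th\in\Lie\bI_0^+\}.
\]
It is ind-proper over the cone $\AA^1\times V$, and its fiber over the vertex is again $\Fl_\psi$. As before, every geometric point of $\cM_{\Hod,\psi}$ has a limit in $\iota(\Fl_\psi)$.

Let $\cU$, $Y$ and $H_\psi$ be as in \S\ref{sss:red}. Consider the triples $(\lambda,\cE,\nabla)$ with $\cE\in Y$, where the condition at $\infty$ is relaxed to $\ph\in\frg_{<n}$. They form a torsor under $T^*Y$ over $\AA^1\times Y$. Indeed, the obstruction to finding $\nabla$ lies in the Serre dual of $\Lie\mathrm{Aut}(\cE)=0$. By \eqref{gauge}, the class of $\ph$ modulo $\frg_{\le0}$ extends $\mu$ to an $H$-equivariant map on this torsor. Let $Z$ be its fiber over $\psi$. Then $\cM_{\Hod,\psi}|_\cU=[Z/H_\psi]$.

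\begin{lemma}\label{l:smooth}
The map $\lambda:\cM_{\Hod,\psi}\to\AA^1$ is smooth.
\end{lemma}
\begin{proof}
By \S\ref{sss:red}, the map $(\lambda,\mu)$ is smooth at the points of $Z$ with $\lambda=0$. So the smooth locus of $\lambda$ is a $\Gm$-stable open substack containing $\cM_\psi$. Every point has a limit in $\cM_\psi$, so this locus is everything.
\end{proof}

\subsection{Comparison of cohomology}\label{ss:dR}

\begin{theorem}\label{th:dR}
Restriction gives isomorphisms
\[
\upH^*(\cM_\psi)\lisom\upH^*(\cM_{\Hod,\psi})\isom\upH^*(\cM_{\dR,\psi}).
\]
\end{theorem}
\begin{proof}
The argument of \S\ref{ss:coho}, applied to $\cN_\Hod\to\AA^1\times V$, gives $\upH^*(\cM_{\Hod,\psi})\isom\upH^*(\Fl_\psi)$. With Theorem \ref{th:coho}, this proves the first isomorphism.

The group $H_\psi$ is connected and unipotent. So for the second isomorphism it suffices to show, for each $\cU$, that $\upH^*(Z)\isom\upH^*(Z|_{\lambda=1})$. Let $j:\AA^1\setminus\{1\}\hookrightarrow\AA^1$ be the inclusion. We must prove that $\RG(Z,\lambda^*j_!\Ql)=0$. Since $\lambda$ is smooth, this is Verdier dual to
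\begin{equation}\label{vanish}
\RG_c(Z,\lambda^*\mathrm Rj_*\Ql)=0.
\end{equation}
By base change, it is enough to prove \eqref{vanish} on each geometric fiber $Z_\cE$ of $Z\to Y$.

By \eqref{birk}, we may represent $\cE$ by $g=p\,t^\kappa\dot y$. Let $\nabla_0$ be the trivial connection in the corresponding frame on $\PP^1\setminus\{\infty\}$. It has no pole at $0$. At $\infty$ it equals $\dd-(t\partial_tg)g^{-1}\dd t/t$, and by \eqref{gauge}
\[
(t\partial_tg)g^{-1}=(t\partial_tp)p^{-1}+\Ad(p)\kappa\in\frg_{\le0}.
\]
Hence $(\lambda,\nabla)\mapsto(\lambda,\nabla-\lambda\nabla_0)$ is an isomorphism $Z_\cE\cong\AA^1\times Z_\cE|_{\lambda=0}$ over $\AA^1$. By the K\"unneth formula, we are reduced to $\RG_c(\AA^1,\mathrm Rj_*\Ql)=0$. This is dual to $\RG(\AA^1,j_!\Ql)=0$, which says that $\AA^1$ has the cohomology of a point.
\end{proof}

\end{document}
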